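\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\title[Minimal ancestral selection graphs]{Minimal ancestral selection graphs: Thinning and the effective branching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Wright--Fisher process with polynomial frequency-dependent selection admits many ancestral selection graphs (ASGs). Cordero, Hummel and Schertzer proposed two ways of singling out a small one: minimise the effective branching rate, or require that the graph cannot be thinned. They showed that the first property implies the second, and left the converse open for interactions of more than three individuals. We show that the converse fails for every interaction order $m\geq4$. Moreover, the largest possible ratio between the branching rates of the two kinds of graphs is $\sqrt{m!}$, up to a factor $e^{O(m)}$. The proofs use a dual description of the graphs that cannot be thinned. Answering a second question of the same authors, we show that the true genealogy has the same law in all the ASGs of a given process.
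\vspace{.2cm}\\
\textbf{Keywords:} Ancestral selection graph; frequency-dependent selection; selection decomposition; thinning; Bernstein polynomials\\
\textbf{Mathematics Subject Classification (2020):} Primary 92D15, 60J90; Secondary 41A10, 90C05
\end{abstract}

\maketitle

\section{Introduction}
In a population subject to selection, the parent of an individual cannot be identified without knowing the types present in the past. The ancestral selection graph (ASG) of Krone and Neuhauser \cite{KN97} therefore follows all the potential ancestors of a sample. The true ancestors are extracted afterwards, once types have been assigned. This construction was extended to some forms of frequency-dependent selection in \cite{Ne99,GS18}. Cordero, Hummel and Schertzer \cite{CHS22} carried it out for every two-type $\Lambda$-Wright--Fisher process whose drift $d$ is a polynomial vanishing at $0$ and $1$. Applications of the ASG require control of its number of lines, so it matters how small the graph can be made.

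The ASG of \cite{CHS22} is not determined by the forward process. It depends on a \textit{selection decomposition}, that is, on a way of producing $d$ from interactions among at most $m$ potential parents. Two notions of minimality are introduced in \cite{CHS22}. A decomposition is \textit{minimal} if it minimises the effective branching rate, which is the mean number of additional lines created per line and unit of time. It is \textit{graph-minimal} if the drift can no longer be produced, by any choice of interaction rules, once potential parents are discarded at a positive rate. Minimal decompositions are graph-minimal \cite[Theorem 2.26]{CHS22}. The converse is obtained in \cite{CHS22} for $m=3$ and left open in general. It would mean that an optimal ASG can be found by starting from any ASG and removing superfluous lines for as long as possible. The duality of \cite{CHS22} has since been extended to mutation and random environments \cite{CHV24} and to several types \cite{An26,Hu26}, but to our knowledge this question has remained unanswered.

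We show that the converse is false for every $m\geq4$ (Theorem \ref{fail}), and we determine by how much. Let $R_m$ be the supremum, over drifts of degree $m$, of the ratio between the effective branching rates of a graph-minimal and a minimal decomposition. Our main result, Theorem \ref{main}, states that
\[c^m\sqrt{m!}\leq R_m\leq C^m\sqrt{m!}\]
for absolute constants $c,C>0$. The lower bound comes from a simple family. The drift $\frac12(2x-1)(4x(x-1))^n$ has an ASG with effective branching rate at most $6n^{3/2}$, and also a graph-minimal ASG with effective branching rate at least $n!\,e^{-O(n)}$.

The argument has three steps. We first use linear programming duality to show that the rules of a graph-minimal decomposition are the sign patterns of a single linear functional on the Bernstein bases. Part of this step is an instance of Isermann's theorem \cite{Is74} on linear programs with several objectives. For the upper bound, we then remove the interactions one order at a time, and show that order $\ell$ costs, on geometric average, a factor $O(\sqrt{\ell})$. For the lower bound, we expand the drift in rules that combine parity and majority. After rescaling, this expansion is a small perturbation of a convolution equation, and a zero of the symbol of that equation forces factorial growth.

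It is also asked in \cite{CHS22} whether the different ASGs of one forward process contain the same actual genealogy. We prove that they do, in law (Theorem \ref{gen}). In the diffusion case this is the answer suggested by the coalescent in a random background \cite{KDH88,BES04}. Our proof works directly on the graphs and covers every $\Lambda$.

Section \ref{s2} introduces the decompositions, their graphs and the two notions of minimality. Section \ref{s3} gives the dual description and the first counterexamples. The bounds on $R_m$ are proved in Section \ref{s4}, and the true genealogy is treated in Section \ref{s5}. Two analytic estimates are deferred to Appendix \ref{A1}.

Throughout, $[n]:=\{1,\dots,n\}$, $\sgn(0):=0$, and $B_{i,\ell}(x):=\binom{\ell}{i}x^i(1-x)^{\ell-i}$ denotes a Bernstein polynomial.

\section{Preliminaries}\label{s2}
The objects in this section, apart from the ratio $R_m$, come from \cite{CHS22}.

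\subsection{Selection decompositions}
Let $V_\ell$ be the space of real polynomials of degree at most $\ell$ that vanish at $0$ and $1$. For $\ell\geq2$, each $r\in V_\ell$ has a unique expansion $r=\sum_{i=1}^{\ell-1}u_iB_{i,\ell}$, and we set $\|r\|_\ell:=\max_i|u_i|$.

Individuals have type $a$ or $A$. A \textit{rule of order} $\ell\geq2$ is a vector $(p_0,\dots,p_\ell)\in[0,1]^{\ell+1}$ with $p_0=0$ and $p_\ell=1$. Here $p_i$ is the probability that the offspring has type $a$ when $i$ of its $\ell$ potential parents do. We identify a rule with its drift
\begin{equation}\label{rule}
q(x):=\sum_{i=0}^\ell p_iB_{i,\ell}(x)-x=\sum_{i=1}^{\ell-1}\Big(p_i-\frac i\ell\Big)B_{i,\ell}(x).
\end{equation}
The set $Q_\ell$ of rules of order $\ell$ is a box in $V_\ell$ with $0$ in its interior, and $\|q\|_\ell\leq1$ for $q\in Q_\ell$. We put $Q_1:=\{0\}$. A rule $p$ of order $\ell-1$ has the same drift as the rule of order $\ell$ given by
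\begin{equation}\label{elev}
\hat p_i:=\frac i\ell\,p_{i-1}+\Big(1-\frac i\ell\Big)p_i,\qquad i\in[\ell-1].
\end{equation}
Hence $Q_{\ell-1}\subset Q_\ell$.

Fix $m\geq2$ and $d\in V_m$. A \textit{selection decomposition} (SD) of $d$ of order $m$ is a pair $(\beta,q)$, consisting of rates $\beta_2,\dots,\beta_m\geq0$ and rules $q_\ell\in Q_\ell$, such that
\[d=\sum_{\ell=2}^m\beta_\ell\,q_\ell.\]
We write $p_{i,\ell}$ for the probabilities of the rule $q_\ell$. The order $\ell$ is \textit{active} if $\beta_\ell>0$. The rules of inactive orders play no role and will not be specified.

Let $\Bs_d$ be the set of rate vectors of the SDs of $d$. It is non-empty because $0$ is interior to $Q_m$. The set
\[\Ks:=\{(\beta_\ell,r_\ell)_{\ell=2}^m:\ \beta_\ell\geq0,\ r_\ell\in\beta_\ell Q_\ell\}\]
is a polyhedral cone, and $\Bs_d$ is a projection of $\Ks\cap\{\sum_\ell r_\ell=d\}$. Thus $\Bs_d$ is a polyhedron.

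\subsection{The ancestral selection graph}\label{asg}
Let $\Lambda$ be a finite measure on $[0,1]$, and set $\lambda_{n,k}:=\int_{[0,1]}r^{k-2}(1-r)^{n-k}\Lambda(dr)$ for $2\leq k\leq n$. Each SD of $d$ defines an ASG for the $\Lambda$-Wright--Fisher process with drift $d$. The graph starts from the lines of a sample and runs backward in time. When there are $n$ lines, each group of $k\geq2$ of them merges into one at rate $\lambda_{n,k}$, and each line splits into $\ell$ potential parents at rate $\beta_\ell$. By comparison with a branching process, the graph has finitely many events in bounded time intervals.

The \textit{effective branching rate} of the SD and the \textit{coalescence impact} of $\Lambda$ are
\[b(\beta):=\sum_{\ell=2}^m(\ell-1)\beta_\ell\qquad\text{and}\qquad c(\Lambda):=\int_{[0,1]}|\log(1-r)|\,\frac{\Lambda(dr)}{r^2},\]
where the integrand is $+\infty$ at $0$ and $1$. Suppose that $0<c(\Lambda)<\infty$. Then the number of lines is positive recurrent if $b(\beta)<c(\Lambda)$ and transient if $b(\beta)>c(\Lambda)$ (see \cite{CHS22}, which builds on \cite{Fo13,GS18}). We use this criterion only in Corollary \ref{trans}.

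\subsection{Minimal ancestral structures: known facts}
Set $b_\star(d):=\min_{\beta\in\Bs_d}b(\beta)$. The minimum exists because $\Bs_d$ is a polyhedron, and it is positive if $d\neq0$. An SD of $d$ is \textit{minimal} if $b(\beta)=b_\star(d)$. Since $q_\ell'(0)=\ell p_{1,\ell}-1$, every SD satisfies
\begin{equation}\label{slope}
b(\beta)\geq d'(0),\quad\text{with equality if $p_{1,\ell}=1$ for all active $\ell$.}
\end{equation}

A vector $\tilde\beta$ is a \textit{thinning} of $\beta$ if there is a lower triangular stochastic matrix $(T_{k,\ell})_{k,\ell\in[m]}$ such that
\[\tilde\beta_\ell=\sum_{k=\ell}^m\beta_kT_{k,\ell},\qquad 2\leq\ell\leq m.\]
In the graph, a split into $k$ lines is replaced with probability $T_{k,\ell}$ by a split into $\ell$ lines, and it disappears if $\ell=1$. An SD $(\beta,q)$ of $d$ is \textit{graph-minimal} if the only thinning of $\beta$ in $\Bs_d$ is $\beta$ itself.

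Thinnings can be recognised from the tails $t_k(\beta):=\sum_{\ell\geq k}\beta_\ell$, by the usual quantile coupling.

\begin{lemma}\label{tails}
A non-negative vector $\tilde\beta$ is a thinning of $\beta$ if and only if $t_k(\tilde\beta)\leq t_k(\beta)$ for $2\leq k\leq m$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume that it holds. For $u\in[0,t_2(\beta))$, let $K(u)$ be the largest $k$ with $t_k(\beta)>u$. Define $\tilde K(u)$ from $\tilde\beta$ in the same way, with $\tilde K(u):=1$ if there is no such $k$. Then $\tilde K\leq K$, and for $k\geq2$ the sets $\{K=k\}$ and $\{\tilde K=k\}$ have Lebesgue measures $\beta_k$ and $\tilde\beta_k$. For active $k$, let $T_{k,\ell}$ be the measure of $\{K=k,\tilde K=\ell\}$ divided by $\beta_k$. For the other $k$, let $T_{k,k}:=1$.
\end{proof}

As $b=t_2+\dots+t_m$, minimal SDs are graph-minimal. This is \cite[Theorem 2.26]{CHS22}. We measure the failure of the converse by
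\[R_m:=\sup\frac{b(\beta)}{b_\star(d)}\geq1,\]
where the supremum runs over all $d\in V_m$ of degree exactly $m$ and all graph-minimal SDs $(\beta,q)$ of $d$ of order $m$.

\section{Graph-minimality: a dual approach}\label{s3}
\subsection{Certificates}
For a linear functional $\phi$ on $V_m$, set
\[h_\ell(\phi):=\max_{q\in Q_\ell}\phi(q),\qquad\ell\in[m].\]
Since the sets $Q_\ell$ are nested, $0=h_1(\phi)\leq\dots\leq h_m(\phi)$. By \eqref{rule}, a rule maximises $\phi$ on $Q_\ell$ if and only if, for $i\in[\ell-1]$,
\begin{equation}\label{sign}
p_i=1\ \text{ when }\ \phi(B_{i,\ell})>0,\qquad p_i=0\ \text{ when }\ \phi(B_{i,\ell})<0.
\end{equation}
We call $\phi$ a \textit{certificate} for the SD $(\beta,q)$ if
\[\phi(q_\ell)=h_\ell(\phi)>h_{\ell-1}(\phi)\quad\text{for every active }\ell.\]

We use linear programming duality in the following form. Suppose that a point minimises a linear function on a polyhedron $P$ under finitely many additional linear constraints. Then there are Lagrange multipliers for these constraints, non-negative in the case of inequalities, such that the same point minimises the Lagrangian on all of $P$.

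\begin{proposition}[Dual description]\label{dual}
For an SD $(\beta,q)$ of $d$, the following are equivalent.
\begin{enumerate}
\item[(i)] The SD is graph-minimal.
\item[(ii)] There are costs $0<c_2<\dots<c_m$ such that $\beta$ minimises $\sum_\ell c_\ell\tilde\beta_\ell$ over $\tilde\beta\in\Bs_d$.
\item[(iii)] The SD has a certificate.
\end{enumerate}
Moreover, the SD is minimal if and only if there is a functional $\phi$ with $h_\ell(\phi)\leq\ell-1$ for all $\ell$ and $\phi(q_\ell)=\ell-1$ for all active $\ell$.
\end{proposition}
\begin{proof}
Assume (i). By Lemma \ref{tails}, $\beta$ is the only $\tilde\beta\in\Bs_d$ with $t_k(\tilde\beta)\leq t_k(\beta)$ for all $k$. In particular, it minimises $\sum_kt_k$ under these constraints. Hence there are $\nu_k\geq0$ such that $\beta$ minimises $\sum_k(1+\nu_k)t_k$ on $\Bs_d$. This is (ii), with $c_\ell:=\sum_{k=2}^\ell(1+\nu_k)$.

Assume (ii), and put $c_1:=0$. The point $(\beta_\ell,\beta_\ell q_\ell)_\ell$ minimises the cost on $\Ks$ under the constraint $\sum_\ell r_\ell=d$. Thus, for some functional $\phi$, it minimises $\sum_\ell(c_\ell\tilde\beta_\ell-\phi(r_\ell))$ over $(\tilde\beta_\ell,r_\ell)_\ell\in\Ks$. Since $\Ks$ is a cone, the minimum is $0$. It follows that
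\begin{equation}\label{slack}
h_\ell(\phi)\leq c_\ell\ \text{ for all }\ell,\qquad\phi(q_\ell)=c_\ell\ \text{ for active }\ell.
\end{equation}
For active $\ell$ we obtain $\phi(q_\ell)=h_\ell(\phi)=c_\ell>c_{\ell-1}\geq h_{\ell-1}(\phi)$, which is (iii).

Assume (iii), and let $\tilde\beta\in\Bs_d$ be a thinning of $\beta$ with matrix $T$. Then
\[\sum_k\beta_kh_k(\phi)=\phi(d)\leq\sum_\ell\tilde\beta_\ell h_\ell(\phi)=\sum_k\beta_k\sum_{\ell\leq k}T_{k,\ell}\,h_\ell(\phi).\]
For active $k$, we have $h_\ell(\phi)<h_k(\phi)$ whenever $\ell<k$. So $T_{k,k}=1$ for all active $k$, and $\tilde\beta=\beta$. This proves (i).

Finally, a minimal SD satisfies \eqref{slack} with $c_\ell=\ell-1$. Conversely, if \eqref{slack} holds with these costs, then $b(\tilde\beta)\geq\phi(d)=b(\beta)$ for all $\tilde\beta\in\Bs_d$.
\end{proof}

\begin{remark}\label{cubic}
The proposition gives a short proof of the result of \cite{CHS22} that graph-minimal SDs are minimal for $m=3$. The case $m=2$ is included by taking $\beta_3=0$. Let $\phi$ be a certificate, and set $\alpha_1:=\phi(x(1-x)^2)$ and $\alpha_2:=\phi(x^2(1-x))$. Then
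\[h_2(\phi)=|\alpha_1+\alpha_2|,\qquad h_3(\phi)=2\alpha_1^++\alpha_1^-+\alpha_2^++2\alpha_2^-.\]
After exchanging the types if necessary, $\alpha_1+\alpha_2\geq0$. Then $p_{1,2}=1$ if the order $2$ is active. If $\beta_3=0$ or $\alpha_1>0$, minimality follows from \eqref{slope}. Otherwise $h_3(\phi)>h_2(\phi)$ forces $\alpha_1<0<\alpha_2$, and the functional with values $(-1/2,3/2)$ in place of $(\alpha_1,\alpha_2)$ satisfies the criterion for minimality.
\end{remark}

\subsection{The case $m=4$}
\begin{proposition}\label{quartic}
The drift $d(x):=21\,x(1-x)(1-3x+x^2)$ satisfies $b_\star(d)=21$, and it has a graph-minimal SD of order $4$ with effective branching rate $33$.
\end{proposition}
\begin{proof}
Consider the following rules, listed with their vectors $(p_1,\dots,p_{\ell-1})$:
\begin{align*}
q_2&=-x(1-x),&&(0),\\
q_3&=x(1-x)(2-4x),&&(1,0),\\
q_4&=x(1-x)(3-9x+7x^2),&&(1,0,1),\\
\tilde q_4&=x(1-x)(3-9x+3x^2),&&(1,0,0).
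\end{align*}
We have
\[d=7\tilde q_4=6q_2+9q_3+3q_4.\]
The first SD has effective branching rate $21=d'(0)$, so it is minimal by \eqref{slope}. The second has effective branching rate $6+18+9=33$.

Let $\phi$ take the values $3,-2,0$ on $x(1-x)^3$, $x^2(1-x)^2$, $x^3(1-x)$. It then takes the values $1,-2$ on $x(1-x)^2$, $x^2(1-x)$, and the value $-1$ on $x(1-x)$. By \eqref{sign}, the rules $q_2,q_3,q_4$ maximise $\phi$ on $Q_2,Q_3,Q_4$. The maxima are $1$, $6$ and $15$, so $\phi$ is a certificate for the second SD.
\end{proof}

\subsection{Higher orders}
The next lemma allows us to put a new interaction on top of a graph-minimal SD.

\begin{lemma}[Extension]\label{ext}
Let $m_0<m$, and let $(\beta,q)$ be a graph-minimal SD of order $m_0$ of $d\in V_{m_0}$. Let $f\in Q_m$. Suppose that there is a functional $\psi$ on $V_m$, vanishing on $V_{m_0}$, such that
\begin{enumerate}
\item[(a)] $\psi(f)=h_m(\psi)>h_{m-1}(\psi)$;
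\item[(b)] no other maximiser of $\psi$ on $Q_m$ has the same coefficient of $x^m$ as $f$.
\end{enumerate}
Then, for every $\delta\geq0$, adding the rule $f$ at order $m$ with rate $\delta$ gives a graph-minimal SD of $d+\delta f$.
\end{lemma}
\begin{proof}
We may assume that $\delta>0$. Let $(\tilde\beta,\tilde q)$ be an SD of $d+\delta f$ such that $\tilde\beta$ is a thinning, with matrix $T$, of $(\beta_2,\dots,\beta_{m_0},0,\dots,0,\delta)$. Since $h_\ell(\psi)=0$ for $\ell\leq m_0$,
\[\delta h_m(\psi)=\psi(d+\delta f)\leq\sum_\ell\tilde\beta_\ell h_\ell(\psi)=\delta\sum_\ell T_{m,\ell}\,h_\ell(\psi).\]
By (a), $T_{m,m}=1$. Therefore $\tilde\beta_m=\delta$, the orders strictly between $m_0$ and $m$ are inactive, and $(\tilde\beta_2,\dots,\tilde\beta_{m_0})$ is a thinning of $\beta$. In particular $\tilde q_m-f\in V_{m_0}$. So $\tilde q_m$ maximises $\psi$ and has the same coefficient of $x^m$ as $f$, and (b) gives $\tilde q_m=f$. The orders up to $m_0$ thus form an SD of $d$, and their rates equal $\beta$ by graph-minimality.
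\end{proof}

\begin{corollary}\label{lift}
Let $m_0<m$, and let $(\beta,q)$ and $(\tilde\beta,\tilde q)$ be SDs of order $m_0$ of the same non-zero drift. If $(\beta,q)$ is graph-minimal, then $R_m\geq b(\beta)/b(\tilde\beta)$.
\end{corollary}
\begin{proof}
Call the drift $d$, and let $\psi$ be the coefficient of $x^m$. Since $\psi(B_{i,m})\neq0$ for all $i$, the functional $\psi$ has a unique maximiser $f$ on $Q_m$, and $\psi(f)>0=h_{m-1}(\psi)$. For $\delta>0$, the drift $d+\delta f$ has degree $m$. Add $f$ with rate $\delta$ to both SDs. By Lemma \ref{ext},
\[R_m\geq\frac{b(\beta)+(m-1)\delta}{b(\tilde\beta)+(m-1)\delta}.\]
Now let $\delta\to0$.
\end{proof}

\begin{theorem}\label{fail}
The two notions of minimality agree for all drifts in $V_m$ if and only if $m\leq3$. For $m\geq4$, we have $R_m\geq11/7$.
\end{theorem}
\begin{proof}
Combine Remark \ref{cubic}, Proposition \ref{quartic} and Corollary \ref{lift}.
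\end{proof}

\begin{corollary}\label{trans}
Let $m\geq4$ and $0<c(\Lambda)<\infty$. There is a drift of degree $m$ for which the number of lines is positive recurrent in every minimal ASG, but transient in some graph-minimal ASG.
\end{corollary}
\begin{proof}
Take $d$ of degree $m$ and a graph-minimal SD with $b(\beta)>b_\star(d)$. Multiplying the drift and the rates by $\sigma>0$ preserves both kinds of minimality. Choose $\sigma$ with $\sigma b_\star(d)<c(\Lambda)<\sigma b(\beta)$, and apply the criterion recalled in Section \ref{asg}.
\end{proof}

\section{The size of the gap}\label{s4}
\subsection{The upper bound}
The box $Q_\ell$ is not centred at $0$, and some of its faces are at distance $1/\ell$ from the origin. A direct comparison of $h_\ell$ with the norm $\|\cdot\|_\ell$ would therefore lose a factor $\ell$ at each order. We avoid this loss by also using the lower orders.

\begin{lemma}\label{func}
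For $2\leq\ell\leq m$, $r\in V_\ell$ and every functional $\phi$ on $V_m$,
\[\phi(r)\leq3\,\|r\|_\ell\sum_{j=2}^\ell h_j(\phi).\]
\end{lemma}
\begin{proof}
We may assume that $r=\sum_iu_iB_{i,\ell}$ with $\max_i|u_i|=1$. The rule with $p_i=(1+u_i)/2$ for $i\in[\ell-1]$ has a drift $q$ satisfying
\[2q=r+\big((1-x)-(1-x)^\ell\big)-\big(x-x^\ell\big).\]
Writing the two brackets as telescoping sums, we get
\[r=2q+\sum_{j=2}^\ell\big(x^{j-1}(1-x)-x(1-x)^{j-1}\big).\]
The summand with $j=2$ vanishes. For $j\geq3$, the summand is the rule of order $j$ with $p_1=0$, $p_{j-1}=1$ and $p_i=i/j$ otherwise. Hence $\phi(r)\leq2h_\ell(\phi)+\sum_{j=2}^\ell h_j(\phi)$.
\end{proof}

\begin{proposition}\label{upper}
Every graph-minimal SD of order $m$ of a non-zero $d\in V_m$ satisfies
\[b(\beta)\leq2m^3\,30^m\sqrt{m!}\;b_\star(d).\]
\end{proposition}
\begin{proof}
Let $\phi$ be a certificate, and write $h_\ell:=h_\ell(\phi)$. Let $k$ be the smallest active order, so that $h_\ell>0$ for $\ell\geq k$. For $k\leq\ell\leq m$, define
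\[r_\ell:=\sum_{j=2}^\ell\beta_jq_j,\qquad v_\ell:=\frac{\phi(r_\ell)}{h_\ell},\qquad g_\ell:=\frac1{h_\ell}\sum_{j=2}^\ell h_j,\qquad Z_\ell:=\max\{\|r_\ell\|_\ell,v_\ell\}.\]
Note that $1\leq g_\ell\leq m$, and that $\phi(r_\ell)=\sum_{j\leq\ell}\beta_jh_j$ is non-decreasing in $\ell$. This formula and Lemma \ref{func} give
\begin{equation}\label{vl}
\beta_\ell\leq v_\ell\leq3g_\ell\,\|r_\ell\|_\ell.
\end{equation}

We now compare consecutive orders. Let $k<\ell\leq m$. Since $r_{\ell-1}=r_\ell-\beta_\ell q_\ell$ lies in $V_{\ell-1}$, Lemma \ref{reduce} yields
\[\|r_{\ell-1}\|_{\ell-1}\leq\sqrt{2\ell}\,\big(\|r_\ell\|_\ell+\beta_\ell\big)\leq3\sqrt\ell\,Z_\ell.\]
Set $J:=\{j:\ k\leq j<m,\ h_{j+1}>2h_j\}$. If $\ell-1\notin J$, then $v_{\ell-1}\leq\phi(r_\ell)/h_{\ell-1}\leq2v_\ell$. If $\ell-1\in J$, we bound $v_{\ell-1}$ by \eqref{vl}. Thus
\begin{equation}\label{step}
Z_{\ell-1}\leq\begin{cases}3\sqrt\ell\,Z_\ell&\text{if }\ell-1\notin J,\\ 3g_{\ell-1}\cdot3\sqrt\ell\,Z_\ell&\text{if }\ell-1\in J.\end{cases}
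\end{equation}

The value of $h$ at least doubles from one element of $J$ to the next. Since $h$ is non-decreasing, it follows that
\[\sum_{j\in J}g_j=\sum_{i=2}^{m-1}\ \sum_{j\in J,\,j\geq i}\frac{h_i}{h_j}\leq2m.\]
The inequality $u\leq e^{u/e}$ then gives $\prod_{j\in J}3g_j\leq e^{6m/e}\leq10^m$. Iterating \eqref{step} and using \eqref{vl}, we obtain
\[\beta_\ell\leq Z_\ell\leq30^m\sqrt{m!}\;Z_m\leq3m\,30^m\sqrt{m!}\;\|d\|_m,\qquad k\leq\ell\leq m.\]
All the rules of a minimal SD belong to $Q_m$, so $\|d\|_m\leq b_\star(d)$. The result follows because $\sum_{\ell=2}^m(\ell-1)\leq m^2/2$.
\end{proof}

\subsection{The lower bound}
We work with the variables
\[z:=2x-1\qquad\text{and}\qquad y:=z^2-1=-4x(1-x).\]

\subsubsection{Alternating majority rules}
For $k\geq2$ and $\ell:=2k+2$, put
\[\sigma_i:=(-1)^i\sgn(2i-\ell),\qquad0\leq i\leq\ell.\]
Let $f_k^+$ and $f_k^-$ be the rules of order $\ell$ given, for $i\in[\ell-1]$, by $p_i=(1+\sigma_i)/2$ and $p_i=(1-\sigma_i)/2$ respectively.

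\begin{lemma}\label{rigid}
Both $f_k^+$ and $f_k^-$ satisfy the hypothesis of Lemma \ref{ext}, with $m_0=2k$ and $m=2k+2$.
\end{lemma}
\begin{proof}
Let $\psi(r)$ be the coefficient of $z^{\ell-1}$ when $r$ is expanded in powers of $z$. This functional vanishes on $V_{2k}$. As $\ell$ is even, $B_{i,\ell}=(-1)^i2^{-\ell}\binom\ell i(z+1)^i(z-1)^{\ell-i}$, and so
\[\psi(B_{i,\ell})=(-1)^i(2i-\ell)\,2^{-\ell}\binom\ell i.\]
By \eqref{sign}, the maximisers of $\pm\psi$ on $Q_\ell$ are the rules that agree with $f_k^\pm$ at all $i\neq k+1$. Two of them differ by a multiple of $B_{k+1,\ell}$, which has degree $\ell$. This gives (b).

Suppose that a rule $p$ of order $\ell-1$ attained $h_\ell(\pm\psi)$. Then the rule $\hat p$ in \eqref{elev} would be a maximiser. Since $k\geq2$, we have $\sigma_1=1$ and $\sigma_2=-1$, so $\{\hat p_1,\hat p_2\}=\{0,1\}$. But $p_1$ has positive weight in both $\hat p_1$ and $\hat p_2$, so it would have to equal both $0$ and $1$. This contradiction proves (a).
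\end{proof}

\begin{lemma}\label{expand}
There are numbers $\theta_{k,j}\in[0,2^{1-j}]$ such that
\[f_k^+=\frac z2\sum_{j=1}^k\binom{k+1/2}{j}y^j\qquad\text{and}\qquad f_k^-=-\frac z2\sum_{j=1}^k(1-\theta_{k,j})\binom{k+1/2}{j}y^j.\]
\end{lemma}
\begin{proof}
Set $G:=\sum_{i=0}^\ell\sigma_iB_{i,\ell}$. Since $\sigma_0=-1$ and $\sigma_\ell=1$,
\begin{equation}\label{fpm}
f_k^+=\tfrac12(G-z),\qquad f_k^-=-f_k^++x^\ell-(1-x)^\ell-z.
\end{equation}
Consider the odd polynomial
\[M(w):=\sum_{i=0}^\ell\sgn(2i-\ell)\,B_{i,\ell}\Big(\frac{1+w}2\Big).\]
Its derivative is a constant multiple of $(B_{k,\ell-1}+B_{k+1,\ell-1})((1+w)/2)$, and hence of $(1-w^2)^k$. Thus $M$ has degree $2k+1$, and $M(w)=1+O(|w-1|^{k+1})$ as $w\to1$.

For $w=1/z$, we have $(1+w)/2=x/z$ and $(1-w)/2=-(1-x)/z$. Therefore $G=z^{2k+2}M(1/z)$. It follows that $G=zP(y)$ for a polynomial $P$ of degree at most $k$. Letting $z\to1$, we find
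\[P(y)=z^{2k+1}M(1/z)=(1+y)^{k+1/2}+O(|y|^{k+1}).\]
So $P$ is the Taylor polynomial of degree $k$ of $(1+y)^{k+1/2}$. This proves the formula for $f_k^+$.

The polynomials $F_i:=(x^i-(1-x)^i)/z$ satisfy $F_0=0$, $F_1=1$ and $F_{i+1}=F_i+\frac y4F_{i-1}$. By induction,
\[F_\ell=\sum_{j=0}^k4^{-j}\binom{2k+1-j}{j}y^j.\]
Together with \eqref{fpm}, this gives the formula for $f_k^-$, with
\[\theta_{k,j}=2\cdot4^{-j}\,\frac{\binom{2k+1-j}{j}}{\binom{k+1/2}{j}}=2^{1-j}\prod_{i=0}^{j-1}\frac{2k+1-j-i}{2k+1-2i}.\]
Each factor of the product lies in $(0,1]$.
\end{proof}

\subsubsection{Factorial growth of the rates}
Define
\begin{equation}\label{defE}
e_i:=\frac{\Gamma(3/2)}{\Gamma(i+3/2)}\qquad\text{and}\qquad E(w):=\sum_{i\geq0}e_iw^i.
\end{equation}
Then $i!\leq1/e_i\leq(i+1)!$, and
\begin{equation}\label{toep}
\binom{k+1/2}{j}=\frac{e_{k-j}}{j!\,e_k},\qquad0\leq j\leq k.
\end{equation}
Up to a scaling of rows and columns, the coefficients of the rules $f_k^+$ therefore depend only on $k-j$.

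\begin{proposition}\label{lower}
Let $d_n:=\frac12zy^n$. There is $c_0>0$ such that, for all large $n$, the drift $d_n$ has
\begin{enumerate}
\item an SD of order $2n+2$ with effective branching rate at most $6n^{3/2}$;
\item a graph-minimal SD of order $2n+2$ with effective branching rate at least $c_0^n\,n!$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have
\[d_n=\frac{(-4)^n}{2\binom{2n+1}{n}}\big(B_{n+1,2n+1}-B_{n,2n+1}\big).\]
The prefactor has modulus at most $\sqrt n$, because $\binom{2n}{n}\geq4^n/(2\sqrt n)$. Both $n/(2n+1)$ and $(n+1)/(2n+1)$ lie in $[1/3,2/3]$. Hence $d_n\in3\sqrt n\,Q_{2n+1}$, which proves (1).

For (2), we first construct the SD. Set $s:=\lceil\sqrt n\rceil\geq2$. For real numbers $\gamma_s,\dots,\gamma_n$, let $f_k:=f_k^+$ if $\gamma_k\geq0$, and $f_k:=f_k^-$ otherwise. We choose these numbers so that
\begin{equation}\label{system}
\sum_{k=j}^n\gamma_k\big(1-\theta_{k,j}1_{\{\gamma_k<0\}}\big)\binom{k+1/2}{j}=1_{\{j=n\}},\qquad s\leq j\leq n.
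\end{equation}
This can be done successively for $j=n,n-1,\dots,s$. Indeed, $\theta_{j,j}\leq1/2$, so the term with $k=j$ is an increasing bijection of $\Rb$ as a function of $\gamma_j$.

By Lemma \ref{expand}, the remainder $d_n-\sum_{k=s}^n|\gamma_k|f_k$ is a linear combination of the polynomials $zy^j$ with $1\leq j<s$. In particular it lies in $V_{2s}$. Take a minimal SD of order $2s$ of this remainder. For $k=s,\dots,n$ in turn, add the rule $f_k$ at order $2k+2$ with rate $|\gamma_k|$. By Lemmas \ref{ext} and \ref{rigid}, the result is a graph-minimal SD of $d_n$. Its effective branching rate is at least $\sum_k|\gamma_k|$, and it remains to bound this sum from below.

Put $I:=n-s$ and $u_i:=\gamma_{n-i}/(n!\,e_{n-i})$ for $0\leq i\leq I$. By \eqref{toep}, equation \eqref{system} with index $n-j$ reads
\begin{equation}\label{conv}
\sum_{i=0}^ju_ie_{j-i}=1_{\{j=0\}}+\eta_j,\qquad\text{where}\quad|\eta_j|\leq2^{1-s}\sum_{i=0}^j|u_i|e_{j-i},
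\end{equation}
for $0\leq j\leq I$. Let $w_0$, $\rho$, $(\varepsilon_i)$ and $K_n$ be as in Lemma \ref{zero}, and set
\[U:=\sum_{i=0}^I|u_i|\rho^i,\qquad H:=\sum_{j=0}^I|\eta_j|\rho^j.\]
The bound on $\eta_j$ gives $H\leq2^{1-s}E(\rho)\,U$. Inverting the convolution in \eqref{conv} gives $u_j=\varepsilon_j+\sum_{i\leq j}\eta_i\varepsilon_{j-i}$, and so $U\leq K_n(1+H)$. Since $K_n$ grows at most polynomially, $2^{1-s}E(\rho)K_n\leq1/3$ for large $n$. For such $n$ we conclude that $H\leq1/2$.

Now multiply \eqref{conv} by $w_0^j$ and sum over $j\leq I$. As $E(w_0)=0$,
\[1+\sum_{j=0}^I\eta_jw_0^j=\sum_{i=0}^Iu_iw_0^i\sum_{j=0}^{I-i}e_jw_0^j=-\sum_{i=0}^Iu_iw_0^i\sum_{j>I-i}e_jw_0^j.\]
The left-hand side has modulus at least $1/2$. On the right, we use $e_j\leq1/j!$ and $\sum_{j\geq N}\rho^j/j!\leq e^\rho\rho^N/N!$. Substituting $k=n-i$, we obtain
\begin{align*}
\frac12&\leq e^\rho\rho^{I+1}\sum_{i=0}^I\frac{|u_i|}{(I-i+1)!}\leq\frac{e^\rho\rho^{I+1}}{n!}\sum_{k=s}^n|\gamma_k|\,\frac{(k+1)!}{(k-s+1)!}\\
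&\leq\frac{e^\rho\rho^{I+1}(n+1)^s}{n!}\sum_{k=s}^n|\gamma_k|.
\end{align*}
Here $\rho$ is an absolute constant and $(n+1)^s=e^{o(n)}$. This proves (2).
\end{proof}

\begin{theorem}[Size of the gap]\label{main}
There are constants $c,C>0$ such that, for all $m\geq2$,
\[c^m\sqrt{m!}\leq R_m\leq C^m\sqrt{m!}.\]
In particular, $\log R_m=\frac12m\log m+O(m)$.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition \ref{upper}. Since $R_m\geq1$, it suffices to prove the lower bound for large $m$. Let $n:=\lfloor(m-3)/2\rfloor$, so that $2n+2<m\leq2n+4$. Proposition \ref{lower} and Corollary \ref{lift} give $R_m\geq c_0^n\,n!/(6n^{3/2})$. Finally,
\[n!\geq2^{-n}\sqrt{(2n)!}\geq2^{-n}m^{-2}\sqrt{m!}.\qedhere\]
\end{proof}

\begin{remark}
We have not optimised the constants, and we do not know whether $(R_m/\sqrt{m!})^{1/m}$ converges.
\end{remark}

\section{The true genealogy}\label{s5}
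The ASGs of one drift can thus have very different sizes. In this section we show that the difference concerns only the potential ancestors.

Fix $\Lambda$, $x\in[0,1]$ and an SD $(\beta,q)$ of $d$. Run the ASG from a sample of $n$ individuals at time $t$ back to time $0$. Give the lines at time $0$ independent types, equal to $a$ with probability $x$, and propagate the types forward. At a merger, all offspring inherit the type of the parent. At a split with $\ell$ potential parents, $i$ of which have type $a$, the offspring has type $a$ with probability $p_{i,\ell}$. As in \cite{CHS22}, its true parent is uniform among the potential parents of its own type. Thus, if the potential parents have types $\zeta_1,\dots,\zeta_\ell$, the first one is the true parent with probability
\[\pi_\ell(\zeta_1;\zeta_2,\dots,\zeta_\ell):=\begin{cases}p_{i,\ell}/i&\text{if }\zeta_1=a,\\(1-p_{i,\ell})/(\ell-i)&\text{if }\zeta_1=A.\end{cases}\]

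Each sampled individual $j$ now has a type $\xi_j$ and an ancestral line. For $j\neq k$, let $\tau_{jk}\in[0,t]$ be the time at which the ancestral lines of $j$ and $k$ merge, with $\tau_{jk}:=-1$ if they do not. We call $(\xi,\tau)$ the \textit{true genealogy} of the sample. It takes values in $\Gs_n:=\{a,A\}^n\times\Rb^{\binom n2}$, and we denote its law by $\mu_t^n$.

Since $\lambda_{n,k}=\lambda_{n+1,k}+\lambda_{n+1,k+1}$, the lines issued from a subsample form an ASG with the same parameters. Hence the family $(\mu_t^n)_{n\geq1}$ is \textit{consistent}: under $\mu_t^n$, the genealogy of any $k$ distinct individuals, taken in any order, has law $\mu_t^k$.

We compare two graphs through the uniqueness of coefficients in a basis of sampling probabilities. Such a uniqueness argument is used in \cite{Co17} to identify the limiting numbers of lines in two prunings of the ASG with genic selection.

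\begin{theorem}\label{gen}
For all $\Lambda$, $x$, $n$ and $t$, the law $\mu_t^n$ is the same for all the SDs of $d$.
\end{theorem}
\begin{proof}
Let $F$ be a bounded measurable function on $\Gs_n$. For $I\subset[n]$ with $|I|\geq2$, define $\Cs_{I,s}F$ on $\Gs_{n-|I|+1}$ as follows. Replace the first individual by copies labelled by $I$, whose lines merge at time $s$, label the others by $[n]\setminus I$, and evaluate $F$. For $j\in[n]$, define $\Ss_{j,\ell}F$ on $\Gs_{n+\ell-1}$ as follows. Choose a true parent among $j,n+1,\dots,n+\ell-1$ according to the rule $q_\ell$, label it $j$, delete the other potential parents, and take the expectation of $F$. Neither operator increases the supremum norm.

Set $\kappa_n:=\sum_{k=2}^n\binom nk\lambda_{n,k}$ and $\alpha_n:=\kappa_n+n\sum_\ell\beta_\ell$. Conditioning on the time $s$ of the most recent event in the ASG gives
\begin{equation}\label{mild}
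\mu_t^n(F)=e^{-\alpha_nt}\mu_0^n(F)+\int_0^te^{-\alpha_n(t-s)}\Big(M_s+\sum_{j,\ell}\beta_\ell\,\mu_s^{n+\ell-1}(\Ss_{j,\ell}F)\Big)ds,
\end{equation}
where $M_s:=\sum_I\lambda_{n,|I|}\,\mu_s^{n-|I|+1}(\Cs_{I,s}F)$. By variation of constants, \eqref{mild} is equivalent to
\begin{equation}\label{integ}
\mu_t^n(F)=\mu_0^n(F)+\int_0^t\Big(M_s-\kappa_n\mu_s^n(F)+\sum_{j=1}^nD_{j,s}\Big)ds,
\end{equation}
where $D_{j,s}:=\sum_\ell\beta_\ell\big(\mu_s^{n+\ell-1}(\Ss_{j,\ell}F)-\mu_s^n(F)\big)$.

We claim that the coefficients of \eqref{integ} can be expressed through $d$ and $\Lambda$ alone. By consistency, the $\ell$ possible choices of the true parent contribute equally to $\mu_s^{n+\ell-1}(\Ss_{j,\ell}F)$. Viewing $F$ as a function of the first $n$ individuals and using consistency again, we get
\begin{equation}\label{sym}
D_{j,s}=\mu_s^{n+m-1}\big(F\cdot W(\xi_j;\xi_{n+1},\dots,\xi_{n+m-1})\big).
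\end{equation}
Here $W$ is obtained by regarding $\sum_\ell\beta_\ell(\ell\pi_\ell-1)$ as a function of $m$ types and averaging it over the permutations of the last $m-1$. Let $W_i(\zeta)$ be the value of $W(\zeta;\cdot)$ when $i$ of these $m-1$ types equal $a$.

If $\ell$ potential parents have independent types, equal to $a$ with probability $v$, then the true parent has type $a$ with probability $v+q_\ell(v)$. By symmetry, this probability is also $v$ times the mean of $\ell\pi_\ell(a;\cdot)$. The same reasoning applies to type $A$. Hence, for $v\in[0,1]$,
\[v\sum_{i=0}^{m-1}W_i(a)B_{i,m-1}(v)=d(v),\qquad(1-v)\sum_{i=0}^{m-1}W_i(A)B_{i,m-1}(v)=-d(v).\]
The Bernstein polynomials are linearly independent, so $W$ is determined by $d$. This proves the claim.

Let $(\tilde\beta,\tilde q)$ be another SD of $d$, with laws $\tilde\mu_t^n$. After adding inactive orders, we may assume that both SDs have order $m$. The identity \eqref{sym} used only the consistency of $(\mu_s^n)_n$. It therefore remains valid for this same family when $D_{j,s}$ is formed with $(\tilde\beta,\tilde q)$, and $W$ does not change. Consequently both $\mu$ and $\tilde\mu$ satisfy \eqref{mild} with the parameters $(\tilde\beta,\tilde q)$. They also agree at $t=0$.

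Let $N_t$ be the number of events in a time span $t$ in the ASG of $(\tilde\beta,\tilde q)$, and write $P_n$ for the law of this graph started from $n$ lines. Subtracting the two versions of \eqref{mild}, we obtain by induction on $k\geq0$ that
\[|\mu_t^n(F)-\tilde\mu_t^n(F)|\leq2\,\|F\|_\infty\,P_n(N_t\geq k)\qquad\text{for all $n$, $t$ and $F$}.\]
The induction step is the decomposition of $P_n(N_t\geq k+1)$ at the first event. Since $N_t$ is almost surely finite, letting $k\to\infty$ gives $\mu_t^n=\tilde\mu_t^n$.
\end{proof}

\appendix
\section{Two analytic estimates}\label{A1}
\begin{lemma}[Degree reduction]\label{reduce}
For $\ell\geq3$ and $r\in V_{\ell-1}$, we have $\|r\|_{\ell-1}\leq\sqrt{2\ell}\,\|r\|_\ell$.
\end{lemma}
\begin{proof}
Put $N:=\ell-1$, and write $r=\sum_{i=0}^Nu_iB_{i,N}=\sum_{j=0}^\ell v_jB_{j,\ell}$. Multiplying the first expansion by $x+(1-x)$ gives $\binom\ell jv_j=\binom Nju_j+\binom N{j-1}u_{j-1}$. Inverting this relation, we get
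\[\binom Niu_i=\sum_{j=0}^i(-1)^{i-j}\binom\ell jv_j.\]
Since $\sum_{j\leq i}\binom\ell j=\binom Ni+2\sum_{j<i}\binom Nj$, it follows that
\[|u_i|\leq\|r\|_\ell\Bigg(1+2\sum_{k=1}^i\frac{\binom N{i-k}}{\binom Ni}\Bigg).\]
The $k$-th ratio equals $\prod_{j=0}^{k-1}\frac{i-j}{N-i+j+1}$, which increases with $i$. For $i\leq N/2$, the bracket is therefore at most its value at $\lfloor N/2\rfloor$, and hence at most $2^N/\binom N{\lfloor N/2\rfloor}$. The inequality $\binom{2n}n\geq4^n/(2\sqrt n)$, with $n=\lceil N/2\rceil$, bounds this by $\sqrt{2\ell}$. For $i>N/2$, replace $x$ by $1-x$.
\end{proof}

\begin{lemma}\label{zero}
The entire function $E$ in \eqref{defE} has a complex zero. Let $w_0$ be a zero of smallest modulus $\rho>0$, and write $1/E(w)=\sum_{i\geq0}\varepsilon_iw^i$ for $|w|<\rho$. Then $K_n:=\sum_{i=0}^n|\varepsilon_i|\rho^i$ is bounded by a polynomial in $n$.
\end{lemma}
\begin{proof}
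We have $E(0)=1$ and $|E(w)|\leq e^{|w|}$. If $E$ had no zero, Hadamard's factorisation theorem would give $E(w)=\exp(e_1w)$, and so $e_2=e_1^2/2$. This is false, since $e_1=2/3$ and $e_2=4/15$.

The meromorphic function $1/E$ has finitely many poles on the circle $|w|=\rho$. Let $D$ be their largest order. After the principal parts at these poles are subtracted, the function is holomorphic on a disc of radius larger than $\rho$. The $i$-th Taylor coefficient of each principal part is $O(i^{D-1}\rho^{-i})$. Hence $K_n=O(n^D)$.
\end{proof}

\end{document}
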